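\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Regge cuts of any number of reggeized gluons in multi-Regge kinematics in $\mathcal N=4$ SYM:\\ production vertices and all-loop conformal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We resum, in the leading logarithmic approximation, the Regge cuts of planar $\mathcal N=4$ SYM which consist of an arbitrary number $N$ of reggeized gluons. Between eigenstates of the open spin chain, the production vertices for the transitions $N\to N$ and $N\to N\pm1$ are all given by one product of gamma functions. This yields an explicit $(\nu,n)$ integral for the $N$-reggeon cut of the $2\to2N$ amplitude, for all helicities and to all loop orders. The case $N=3$ is the 3-reggeon cut of the 8-point amplitude, so far evaluated up to four loops. For MHV amplitudes we show that every loop order is a pure single-valued polylogarithm.}

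\begin{document}
\maketitle

\section{Introduction}

In the planar limit of $\mathcal N=4$ SYM the BDS formula \cite{BDS} needs corrections for six or more gluons. In multi-Regge kinematics they are caused by Regge cuts \cite{BLS}. The cut made of two reggeized gluons is well understood. It is a Fourier--Mellin integral over the conformal quantum numbers $(\nu,n)$, built from an eigenvalue, an impact factor and a production vertex \cite{BLS,LP,BKLP,DD16}, and all-order expressions have been proposed for all three \cite{BCS,DD19}.

Much less is known about cuts of $N\ge3$ reggeons, which first appear in the process $2\to2N$. Lipatov \cite{Lip} gave their impact factors in momentum space, identified their Hamiltonian with an integrable open spin chain, and found its spectrum. Caron-Huot \cite{CH} described them by products of Wilson lines. The two-loop remainder functions were obtained in all kinematic regions in \cite{DDDP}. Bartels \cite{Bartels} analysed the $2\to6$ amplitude and derived the 3-reggeon cut from a double energy discontinuity. His result is a reggeon diagram in momentum space; its $(\nu,n)$ representation, and in particular the vertex for $2\to3$ reggeons, was left open. The most advanced results are those of Duhr, Li and Zhang \cite{DLZ}. They evaluated 3-reggeon exchange loop by loop: up to four loops for the MHV octagon, and at three loops for other helicities and for MHV amplitudes with more legs. They also proposed a formula for the accompanying 2-reggeon terms. To our knowledge no cut with $N\ge3$ has been resummed, and none with $N\ge4$ has been evaluated.

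In this paper we carry out the leading logarithmic resummation for all $N$, all multiplicities and all helicities. The main results are the production vertex (\ref{C}) and the formula (\ref{main}) for multiple energy discontinuities. The 3-reggeon cut of the $2\to6$ amplitude is the special case (\ref{F3}).

Our tools come from the separation of variables for the $SL(2,\mathbb C)$ magnet \cite{DKM}. The eigenfunctions and Baxter operators were constructed by Derkachov and Manashov \cite{DM}, and completeness was proved in \cite{Man}. The overlap of two shifted chains of equal length was computed in \cite{DMV}, by a recursion which we follow. Our new step is to reduce the gluon production vertices, including those which change the number of reggeons, to such overlaps.

\section{Outline of the strategy}

The calculation has five steps.\\
(1) We select multiple energy discontinuities which contain the $N$-reggeon cut and are infrared finite. No subtractions are then needed.\\
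(2) Unitarity expresses them through the spin chain Hamiltonian and three vertices, which preserve, raise or lower the number of reggeons.\\
(3) The raising vertex is a commutator of the preserving vertex with an operator which adds an excitation with $\nu=n=0$. This extends to all $N$ the known relation between the 2-reggeon impact factor and a residue of the production vertex \cite{CH,DD18}.\\
(4) The other two vertices are expressed through an integral of motion and an overlap of eigenfunctions. This step also fixes the integration contours.\\
(5) A sum over kinematic regions relates the discontinuities to the amplitudes.

Our physical input is that of \cite{BKL,Bartels}: the decomposition of the amplitude according to the Steinmann relations, and the computation of multiple discontinuities from iterated multi-Regge unitarity integrals. As usual in this subject, integrals of powers are defined by analytic continuation in the exponents, and expansions in eigenfunctions hold in the sense of distributions.

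Section 3 contains steps (1) and (2), section 4 step (3), and section 5 step (4). In section 6 we obtain the discontinuities and discuss their properties, and in section 7 we turn to the amplitudes. The spin chain calculations and a three-loop check are given in the appendices.

\section{The analytic structure}

\subsection{Decomposition}

We label the outgoing particles of the process $2\to L+1$ by $0,\dots,L$ in the order of rapidity, and put $s_{jk}=(p_j+\dots+p_k)^2$. The $t_i$ channel lies between particles $i-1$ and $i$. It carries the complex transverse momentum $q_i=x_i-x_0$. We use
\be
a=\frac{\alpha_sN_c}{2\pi},\qquad \omega(q)=-a\ln\frac{|q|^2}{\lambda^2},\qquad Y_i=a\ln|s_{i-1,i}|,\qquad
z_i=\frac{(x_{i+1}-x_i)(x_{i-1}-x_0)}{(x_{i-1}-x_i)(x_{i+1}-x_0)} .
\ee
The tree amplitude multiplied by $\prod_i|s_{i-1,i}|^{\omega(q_i)}$ is denoted by $A_0$. The leading logarithmic approximation of a quantity is its lowest order in $a$ at fixed $Y_i$.

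The amplitude is a sum over maximal sets of non-overlapping energy channels \cite{BKL,Bartels}. Each term is an angular momentum integral of a real function times one factor $(-s_{jk})^{\omega}$ for each channel of the set. The exponents are of order $a$, and each term is of the order of $A_0$. The discontinuity $\Delta_{jk}$ replaces $(-s_{jk})^\omega$ by $-\sin(\pi\omega)\,s_{jk}^\omega$ and annihilates the terms without this factor.

We call a family of channels $(j_1,k_1),\dots,(j_p,k_p)$ \emph{admissible} if its $2p$ endpoints are distinct, any two of the intervals are nested or disjoint, and
\be
0\le j_l,\qquad j_l+2\le k_l\le L-1 .
\ee

\subsection{The unitarity integrals}

Consider $m+1$ reggeons in a $t$-channel with momentum $x-x_0$. We write their momenta as $y_{j+1}-y_j$, with $y_0=x_0$ and $y_{m+1}=x$, and describe the state by an amputated wave function $\Psi(y_1,\dots,y_m)$. All expressions below are M\"obius invariant, and we set $x_0=\infty$. With $d^2y=d\,\re y\;d\,\mathrm{Im}\,y/\pi$, the propagators define the bilinear form
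\be
\langle\Phi,\Psi\rangle_x=\int\prod_{j=1}^m\frac{d^2y_j}{|y_j-y_{j+1}|^2}\,\Phi\,\Psi .
\label{form}
\ee
Only neighbouring reggeons interact. The sum of the BFKL kernels and trajectories, minus $\omega(q)$, equals $aH$ with \cite{Lip}
\ba
H\Psi&=&\sum_{j=1}^m\Big\{\frac12\int_{|w-y_j|>\lambda}\!\!d^2w\,\big[\rho(w;y_{j-1},y_j)+\rho(w;y_j,y_{j+1})-\rho(w;y_{j-1},y_{j+1})\big]\Psi\big|_{y_j\to w}\nonumber\\
&&\qquad-\ln\frac{|y_j-y_{j+1}|^2}{\lambda^2}\,\Psi\Big\},\qquad \rho(w;b,c)=\frac{|b-c|^2}{|w-b|^2|w-c|^2},\qquad\lambda\to0 .
\label{H}
\ea

Take a channel $(j,k)$ of the family which contains no other. Unitarity writes $\Delta_{jk}A$ as a production amplitude for intermediate gluons, times their rescattering into the particles $j,\dots,k$. The other discontinuities act on the first factor. The rescattering adds one reggeon to the channels $t_{j+1},\dots,t_k$. In the planar limit it is the last reggeon of the chain, and it emits the particles $j+1,\dots,k-1$. Its trajectory and the sum over intermediate gluons extend (\ref{H}) by one site. The new loop comes with the factor $\pi a/2$, as in the elastic relation $-\pi\omega(q)=\frac{\pi a}{2}\langle1,1\rangle$.

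To find the vertices, consider a particle of positive helicity which changes $x=x_i$ into $x'=x_{i+1}$. If a reggeon momentum changes from $k$ to $k'$, the Lipatov vertex times the incoming propagator is proportional to $1/k+1/(k'-k)$. The tree amplitude contains this factor in the form $1/(x'-x)$, and we divide by it. For emission from the last reggeon we have $k=x-y_m$ and $k'=x'-y_m$. For the particle $j$ the emitted gluon is an intermediate one, with $k'=y_{m+1}-y_m$, and it rescatters with conserved helicity. The vertex of the particle $k$ is the mirror image of this. In terms of
\be
r(y)=\frac{y-x'}{y-x},\qquad r(y_0)=1,
\ee
the three vertices are therefore
\ba
V\Psi&=&r(y_m)\,\Psi,\qquad\qquad U\Psi=\big(r(y_m)-r(y_{m+1})\big)\,\Psi,\nonumber\\
\langle\Phi,D\Psi\rangle_{x'}&=&\Big\langle\Big(\frac1{\bar r(y_{m-1})}-\frac1{\bar r(y_m)}\Big)\Phi,\Psi\Big\rangle_x .
\label{VUD}
\ea
They change $m$ by $0$, $+1$ and $-1$. For negative helicity $r$ and $\bar r$ are interchanged. Induction in $p$ gives
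\be
\Delta_{j_1k_1}\cdots\Delta_{j_pk_p}A=A_0\Big(\frac{\pi a}2\Big)^p\;O_{L-1}\,e^{Y_{L-1}H}\cdots O_1\,e^{Y_1H}\,O_0 .
\label{string}
\ee
Here $O_i=U$ if $i$ is one of the $j_l$, $O_i=D$ if it is one of the $k_l$, and $O_i=V$ otherwise. The initial state $O_0$ is the constant 1. It has $m=1$ if some $j_l$ is zero, and $m=0$ otherwise. These are the rules of \cite{Lip,Bartels} in dual coordinates.

For positive helicity the vertices become very simple in terms of
\be
\phi=\frac{\Psi}{\prod_{j=1}^m(y_j-y_{j+1})},\qquad \eta(y)=\frac1{y-x'}-\frac1{y-x}.
\ee
Substitution into (\ref{VUD}) gives
\be
V:\ \phi\to\phi,\qquad U:\ \phi\to\eta(y_{m+1})\,\phi,\qquad D:\ \phi\to-\int d^2y_m\,\bar\eta(y_m)\,\phi .
\label{VUDphi}
\ee

We call $\Psi$ \emph{regular} if it vanishes at $y_j=y_{j+1}$ for $j=1,\dots,m$. The Hamiltonian preserves each of these zeros: for $y_j\to y_{j\pm1}$ two terms of the square bracket in (\ref{H}) cancel and the third vanishes. The vertex $U$ creates the zero at $y_m=y_{m+1}$, while $V$ and $D$ create the zero at the new boundary $x'$. For an admissible family $D$ never directly follows $U$. Hence $D$ always acts on a regular function, and (\ref{string}) is infrared finite.

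\section{The eigenstates of the spin chain}

\subsection{Eigenfunctions}

An exponent $u$ stands for a pair $(u,\bar u)$ with integer difference. We write
\ba
&&u=i\nu+\frac n2,\qquad\bar u=i\nu-\frac n2,\qquad [z]^u=z^u\bar z^{\bar u},\qquad \int\mathcal Du=\sum_{n}\int\frac{d\nu}{2\pi},\nonumber\\
&&\Gamma[u]=\frac{\Gamma(u)}{\Gamma(1-\bar u)},\qquad \sigma(u)=-u\bar u=\nu^2+\frac{n^2}4 .
\ea
By $\re u$ we mean $\re(i\nu)$. A number added to $u$ is added to both members of the pair. We shall use $\Gamma[1+u]=\sigma(u)\Gamma[u]$, $\Gamma[u]\Gamma[1-u]=(-1)^n$, and
\be
\int d^2t\,[t]^{\alpha-1}[1-t]^{\beta-1}=\frac{\Gamma[\alpha]\Gamma[\beta]}{\Gamma[\alpha+\beta]} .
\label{beta}
\ee

Following \cite{DM}, we define functions labelled by $\bu=(u_1,\dots,u_m)$ recursively, starting from 1 for $m=0$:
\ba
R_j(u)f&=&\frac1{\Gamma[u]}\int d^2t\,[t]^{-u-1}[1-t]^{u-1}\,f\big|_{y_j\to ty_j+(1-t)y_{j+1}},\label{R}\\
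\Psi^x_{u_1\dots u_m}&=&\frac{[y_m-x]^{u_m}}{\Gamma[-u_m]^{m-1}}\,R_1(u_m)\cdots R_{m-1}(u_m)\,\Psi^x_{u_1\dots u_{m-1}} .
\label{Psi}
\ea
They are analytic for small $|\re u_j|$. By (\ref{beta}), $R_j$ annihilates functions which do not depend on $y_j$, so $\Psi_\bu$ vanishes at $y_j=y_{j+1}$ for $j<m$. For $y_m\to x$ it behaves as a combination of the powers $[y_m-x]^{u_j}$. It is thus regular if all $\re u_j>0$.

In Appendix A we verify that $\Psi_\bu$ is symmetric in the $u_j$ and has Lipatov's eigenvalue,
\ba
H\Psi_\bu&=&-\sum_jE(u_j)\,\Psi_\bu,\label{HE}\\
E(u)&=&\psi\Big(1+i\nu+\frac{|n|}2\Big)+\psi\Big(1-i\nu+\frac{|n|}2\Big)-2\psi(1)-\frac{|n|}{2\sigma(u)} .\nonumber
\ea
It is also an eigenfunction of the highest integral of motion,
\be
\hat q_x=\prod_{j=1}^m(y_j-y_{j+1})\;\partial_1\cdots\partial_m,\qquad \hat q_x\Psi^x_\bu=\prod_ju_j\;\Psi^x_\bu ,
\label{q}
\ee
and of its antiholomorphic partner, with eigenvalue $\prod_j\bar u_j$. In our normalization the completeness theorem of \cite{Man} reads
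\be
\Psi=\int d\mu(\bu)\,\Psi_\bu\,\langle\Psi_{-\bu},\Psi\rangle,\qquad
d\mu(\bu)=\frac1{m!}\prod_{j<k}\frac{\sigma(u_j-u_k)}{\sigma(u_j)\sigma(u_k)}\prod_j\mathcal Du_j ,
\label{compl}
\ee
where the integration is over $\re u_j=0$.

\subsection{The zero mode}

Let us define an operator which adds one site to the chain:
\be
(d\Psi)(y_1,\dots,y_{m+1})=\sum_{l=1}^{m+1}(-1)^{m+1-l}\,\Psi(y_1,\dots,y_{l-1},y_{l+1},\dots,y_{m+1}),\qquad d^2=0 .
\label{d}
\ee
In $dV\Psi$ and $Vd\Psi$ the terms with $l\le m$ coincide. The terms with $l=m+1$ carry the factors $r(y_m)$ and $r(y_{m+1})$, respectively. Therefore
\be
U=dV-Vd .
\label{comm}
\ee

Now let $\epsilon$ be an exponent with $n=0$. For $\epsilon\to0$ the weight in (\ref{R}) tends to $\delta^2(1-t)-\delta^2(t)$, so that
\be
R_j(0)f=f-f\big|_{y_j\to y_{j+1}} .
\label{R0}
\ee
Expand $R_1(0)\cdots R_m(0)\Psi_\bu$. Every term in which two neighbouring arguments coincide vanishes, and the remaining terms are those of (\ref{d}). Comparison with (\ref{Psi}) gives
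\be
d\Psi_\bu=\lim_{\epsilon\to0}\Gamma[-\epsilon]^m\,\Psi_{\bu,\epsilon} .
\label{zero}
\ee
Thus $d$ creates an excitation with $\nu=n=0$. Since $E(0)=0$, it commutes with the evolution $e^{YH}$.

\section{The production vertices}

Because of (\ref{comm}) we need the operators $V$, $Vd$ and $D$. From $\hat q_{x'}=r(y_m)\,\hat q_x$ and (\ref{q}) we have
\be
V\Psi^x_\bu=\frac1{\prod_ju_j}\;\hat q_{x'}\,\Psi^x_\bu .
\label{Vq}
\ee
For $D$ we use (\ref{q}) in the form $\phi=\partial_1\cdots\partial_m\Psi_\bu/\prod_ju_j$ and integrate (\ref{VUDphi}) by parts in $y_m$. The derivative of $\bar\eta$ is $\delta^2(y_m-x')-\delta^2(y_m-x)$. For $\re u_j>0$ the second term does not contribute, and
\be
D\Psi^x_\bu=\frac1{\prod_ju_j}\;\hat q_{x'}\Big(\Psi^x_\bu\big|_{y_m=x'}\Big),
\label{Dq}
\ee
where $\hat q_{x'}$ now acts on $m-1$ variables.

We project onto $\Psi^{x'}_{-\bv}$, where $\bv$ has $m'=m$ or $m'=m-1$ entries. The operator $\hat q_{x'}$ then becomes $\prod_kv_k$. The remaining overlaps are computed in Appendix B. With $y_m=x'$ understood for $m'=m-1$, both are given by
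\be
\langle\Psi^{x'}_{-\bv},\Psi^x_\bu\rangle_{x'}=\frac{[x'-x]^{\sum u_j}}{[x-x']^{\sum v_k}}\;\frac{\prod_{j,k}P(v_k,u_j)}{\prod_k\sigma(v_k)},\qquad
P(v,u)=\frac{\Gamma[v-u]}{\Gamma[v]\,\Gamma[-u]} .
\label{overlap}
\ee
For $O=V$ and $O=-D$ we conclude that
\be
\langle\Psi^{x'}_{-\bv},O\Psi^x_\bu\rangle_{x'}=\frac{[x'-x]^{\sum u_j}}{[x-x']^{\sum v_k}}\;C^+(\bv|\bu),
\label{me}
\ee
with
\be
\boxed{\;C^+(\bv|\bu)=\prod_{j=1}^{m}\Big(-\frac1{u_j}\Big)\,\prod_{k=1}^{m'}\frac1{\bar v_k}\;\prod_{j,k}\frac{\Gamma[v_k-u_j]}{\Gamma[v_k]\,\Gamma[-u_j]}\;}
\label{C}
\ee
The same formula holds for $O=Vd$ and $m'=m+1$. Indeed, by (\ref{zero}) the extra excitation contributes the factor
\be
-\frac{\Gamma[-\epsilon]^m}{\epsilon}\prod_{k=1}^{m+1}P(v_k,\epsilon)\simeq-\frac1{\epsilon\,\Gamma[-\epsilon]}\to1 .
\ee
For negative helicity we use the antiholomorphic integral of motion. Thus $C^-$ is obtained by the replacements $u_j\to\bar u_j$ and $\bar v_k\to v_k$ in the first two products of (\ref{C}).

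For $(m,m')=(0,1)$, $(1,0)$ and $(1,1)$, eq.~(\ref{C}) reproduces, up to conventions, the known impact factors and production vertex \cite{BLS,BKLP,DD16}. The cases $(1,2)$ and $(2,1)$ are the vertices asked for in \cite{Bartels}. The factorization into pairs resembles that of the pentagon transitions of the flux tube \cite{BSV}.

It remains to fix the contours. For slightly negative $\re u_j$ the right hand sides of (\ref{Vq}) and (\ref{Dq}) decrease at infinity, and we expand them by (\ref{compl}) on $\re v_k=0$. In a narrow strip $0\le\re v_k\le c$ the integrand can only be singular at $v_k=\bar v_k=0$. There the measure has a pole of order $2m'-2$. But $\Psi_\bv$ has a zero of order $m'-1$, by (\ref{zero}) and symmetry, and $C^\pm$ has a zero of order $m-1\ge m'-1$. We may therefore move the contours to $\re v_k=c$ and then continue in the $u_j$:
\be
O\Psi^x_\bu=\int_{\re v_k=c}\!d\mu(\bv)\;\frac{[x'-x]^{\sum u_j}}{[x-x']^{\sum v_k}}\;C^\pm(\bv|\bu)\,\Psi^{x'}_\bv,\qquad0<\re u_j<c\ll1 .
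\label{expansion}
\ee
For $O=V$ the domain of this continuation includes $u_j=0$. Hence (\ref{expansion}) also holds for $O=Vd$.

\section{Energy discontinuities in the conformal representation}

\subsection{The general case}

We insert (\ref{comm}) into (\ref{string}). In the term $dV$ at the particle $j_l$ we move $d$ through the evolution to the particle $j_l+1$. The vertex there is $V$ or $U$, and $Ud=dVd$. For $j_l=0$ the initial state is $d1$, and this is the only term. As a result, (\ref{string}) becomes a sum of strings of $V$, $Vd$ and $D$. The vertices $Vd$ sit at distinct positions $i_l\in\{j_l,j_l+1\}$ with $i_l\ge1$, and each choice $i_l=j_l$ gives a minus sign.

We now apply (\ref{expansion}) and (\ref{HE}) from right to left. In the $t_i$ channel the powers of $x_{i\pm1}-x_i$ combine into powers of $z_i$. Let this channel carry $m_i$ variables $\bu^{(i)}$, with $m_1=m_L=0$, and let $h_i$ be the helicities. We define
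\be
F[m_2,\dots,m_{L-1}]=\int\prod_{i=2}^{L-1}\Big\{d\mu(\bu^{(i)})\prod_{j=1}^{m_i}[z_i]^{u^{(i)}_j}e^{-Y_iE(u^{(i)}_j)}\Big\}\prod_{i=1}^{L-1}C^{h_i}(\bu^{(i+1)}|\bu^{(i)}),
\label{F}
\ee
with the contours
\be
\re u_j^{(i)}=c_i,\qquad0<c_2<c_3<\dots<c_{L-1}\ll1 .
\label{contour}
\ee
Including one minus sign for each $D$, we find for every admissible family
\be
\boxed{\;\Delta_{j_1k_1}\cdots\Delta_{j_pk_p}A=A_0\Big(\frac{\pi a}2\Big)^p\sum_{\{i_l\}}(-1)^{\sum_l(i_l-j_l)}\,F[m_2,\dots,m_{L-1}]\;}
\label{main}
\ee
The sum runs over the positions $i_l$ described above, and $m_i$ is the number of $l$ with $i_l<i\le k_l$.

Apart from the factors $e^{-YE(u)}\sim|u|^{-2Y}$, the integrand of (\ref{F}) is bounded by a polynomial. The integral thus converges absolutely if the $Y_i$ are large enough. Otherwise it is the Fourier transform of a tempered distribution, as for the long 2-reggeon cuts.

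\subsection{The 3-reggeon cut and the $N$-reggeon cut}

For the process $2\to2N$ put $M=N-1$, so that $L=2M+1$, and take the fully nested family. The positions are then forced to be $i_l=l$, and a single term remains:
\be
\Delta_{0,2M}\,\Delta_{1,2M-1}\cdots\Delta_{M-1,M+1}\,A=A_0\Big(-\frac{\pi a}2\Big)^MF_N,\qquad F_N=F[1,2,\dots,M,\dots,2,1] .
\label{FN}
\ee
For MHV amplitudes the rational factors in (\ref{C}) combine into $1/\sigma(u)$ for each variable. For the $2\to6$ amplitude we obtain
\ba
F_3&=&\frac12\int\mathcal Du\,\mathcal Dv_1\mathcal Dv_2\,\mathcal Dw\;[z_2]^u[z_3]^{v_1+v_2}[z_4]^w\;e^{-Y_2E(u)-Y_3(E(v_1)+E(v_2))-Y_4E(w)}\nonumber\\
&&\times\frac{\sigma(v_1-v_2)}{\sigma(u)\,\sigma(w)}\prod_{k=1}^2\frac{P(v_k,u)\,P(w,v_k)}{\sigma(v_k)^2},\qquad0<\re u<\re v_k<\re w\ll1 .\qquad
\label{F3}
\ea

In the decomposition of \cite{Bartels}, the partial wave $W_{\text{3 reggeon}}$ appears in four terms. Only the term LLRR(4) has discontinuities in both $s_{04}$ and $s_{13}$, and the two sine factors cancel its denominators. Hence the angular momentum integral of $W_{\text{3 reggeon}}$ equals $(\pi a/2)^2F_3$, up to Regge poles and 2-reggeon cuts.

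\subsection{The loop expansion}

We now take all produced gluons to have positive helicity. At lowest order we put $Y_i=0$. By (\ref{VUDphi}) the wave function is then a product, and each $D$ integrates one factor $\eta$ against $-\bar\eta$. The $p$-loop term of (\ref{string}) is therefore
\be
A_0\Big(\frac{\pi a}2\Big)^p\prod_{l=1}^p\ell_{j_lk_l},\qquad
\ell_{jk}=\ln\frac{|x_j-x_k|^2\,|x_{j+1}-x_{k+1}|^2}{|x_j-x_{k+1}|^2\,|x_{j+1}-x_k|^2} .
\label{lowest}
\ee
For the single channels $(1,3)$ and $(1,4)$ this agrees with the one-loop terms in \cite{Bartels}.

For the higher orders, note that the square bracket in (\ref{H}) equals $B_-\bar B_++\bar B_-B_+$, with $B_\pm=1/(w-y_j)-1/(w-y_{j\pm1})$. Acting on $\phi$, the integral term for site $j$ thus becomes
\be
\frac12\sum_{c=y_{j\pm1}}\int_{|w-y_j|>\lambda}\!\!d^2w\,\Big(\frac1{y_j-c}-\frac1{y_j-w}\Big)\Big(\frac1{\bar w-\bar y_j}-\frac1{\bar w-\bar c}\Big)\,\phi\big|_{y_j\to w} .
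\label{Hphi}
\ee
Let $\mathcal P_k$ be the span, with rational coefficients, of the functions $G/\prod_j(y_j-b_j)$. Here each $b_j$ is an external point or one of $y_1,\dots,y_{j-1}$, and $G$ is a single-valued multiple polylogarithm of weight $k$ in all the points. By partial fractions this span does not depend on the ordering of the $y_j$.

We use the following integration rule \cite{Schnetz,DD16}. If $G$ has weight $k$, then $\int d^2w\,G/((w-b)(\bar w-\bar c))$ is a single-valued polylogarithm of weight $k+1$ in the remaining points. If the integral needs a cutoff, the logarithm of the cutoff counts with weight one.

By (\ref{VUDphi}), $V$ and $U$ preserve $\mathcal P_k$, and $D$ maps it into $\mathcal P_{k+1}$. In (\ref{Hphi}), the first bracket times $\phi$ belongs to $\mathcal P_k$ in the $m+1$ variables, with $y_j$ as the last one. We reorder so that $w$ is last and apply the rule. The cutoffs cancel in the sum, so $H$ also maps $\mathcal P_k$ into $\mathcal P_{k+1}$. Each $D$ and each $H$ accounts for one loop. Therefore, for any number of reggeons, \emph{the coefficient of each monomial in the $Y_i$ at $k$ loops is a pure single-valued polylogarithm of weight $k$}. For two reggeons this was shown in \cite{DD16}.

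In Appendix C we compute a limit of $F_3$ through three loops, both from (\ref{F3}) and directly from (\ref{Hphi}). The results agree.

\subsection{The high energy behavior}

Let $Y=Y_{M+1}\to\infty$ in $F_N$, with the other $Y_i$ fixed in the domain of absolute convergence. The minima of $E$ lie at $\nu=0$, $n=\pm1$ \cite{BLS}, where $E=2-4\ln2+(14\zeta_3-8)\nu^2+\dots$ Near the contours, poles connect only variables with equal $n$, and fixed poles occur only for $n=0$. We can therefore shift all variables with $n\ne0$ together, until the central ones pass through these minima.

Suppose that $k$ of the $M$ central variables have $n=1$ and the others $n=-1$. The measure supplies a factor $(\nu_j-\nu_l)^2$ for each pair with equal $n$. Rescaling $\nu\to\nu/\sqrt Y$ gives the power $Y^{-(k^2+(M-k)^2)/2}$, so the most even distribution dominates:
\be
F_N=\frac{e^{M(4\ln2-2)Y}}{Y^{\gamma_N}}\big(b_N+O(1/Y)\big),\qquad\gamma_N=\frac12\Big\lceil\frac{(N-1)^2}2\Big\rceil .
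\label{asym}
\ee
The coefficient $b_N$ is given by the remaining integrals at the saddle point. The intercept is that of \cite{Lip}. The powers $\gamma_N=\frac12,1,\frac52,4,\dots$ reflect the repulsion between excitations in the measure. For $N=3$ the saddle point has $v_1+v_2=0$. Hence $b_3$ is independent of $z_3$ and factorizes into a function of $(z_2,Y_2)$ and a function of $(z_4,Y_4)$.

\section{The leading order amplitudes in the alternating regions}

A kinematic region is specified by the signs $\varrho_j$ of the energies, and $s_{jk}$ has the sign $\varrho_j\varrho_k$. Each energy factor can be written as
\be
(-s_{jk})^\omega=|s_{jk}|^\omega e^{-i\pi\omega/2}\Big(\cos\frac{\pi\omega}2-i\varrho_j\varrho_k\sin\frac{\pi\omega}2\Big).
\ee
The sine is of order $a$, and at leading order the second term acts as $\frac i2\varrho_j\varrho_k\Delta_{jk}$.

Let $S$ be a set of $2M$ particles. We multiply $A^\varrho/A_0$ by $\prod_{j\in S}\varrho_j$ and sum over these $2M$ signs. A nonzero term needs at least $M$ sines. If there are exactly $M$, their channels form a non-overlapping pairing of $S$. Thus
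\be
\sum_{\varrho_j,\,j\in S}\Big(\prod_{j\in S}\varrho_j\Big)\frac{A^\varrho}{A_0}=(2i)^M\sum_{\text{pairings}}\frac{\Delta_{j_1k_1}\cdots\Delta_{j_Mk_M}A}{A_0}+O(a^{M+1}).
\label{sumrule}
\ee

For the process $2\to2N$ let $S$ contain all particles except $M$ and $L$. Only the fully nested pairing (\ref{FN}) contains $N$ reggeons. The $N$-reggeon cut requires alternating signs among the particles $0,\dots,M$ and among $M+1,\dots,L$ \cite{Lip,CH}. Exactly one region in the sum has this property, and it has $\prod_{j\in S}\varrho_j=(\varrho_M\varrho_L)^M$. In the alternating regions we therefore have
\be
\frac{A^\varrho}{A_0}=(-i\pi a\,\varrho_M\varrho_L)^{N-1}F_N+\text{terms with fewer than $N$ reggeons}.
\label{amp}
\ee
For $N=2$ this gives the known cuts $\pm i\pi aF_2$ of the $2\to4$ and $3\to3$ regions \cite{LP,BLP}. For $N=3$ it gives $-\pi^2a^2F_3$ in the regions called $\tau_1\tau_2\tau_4\tau_5$ and $\tau_1\tau_2\tau_3\tau_4\tau_5$ in \cite{Bartels}. The first of these is the zigzag region of \cite{DLZ}.

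The separation in (\ref{amp}) is a convention, but (\ref{sumrule}) is not. For the MHV octagon it can be written as a finite relation for $R^\varrho=A^\varrho/A^\varrho_{BDS}$. Put $\Delta_{jk}A=\frac{\pi a}2A_0f_{jk}$, and let $\ell_{jk}$ denote the one-loop value of $f_{jk}$ in every channel. Since the BDS formula exponentiates the one-loop amplitude, its dependence on the region is the phase $\exp(\frac{i\pi a}4\sum_{j<k}\varrho_j\varrho_k\ell_{jk})$.

We divide by this phase and collect the three pairings of $S=\{0,1,3,4\}$. For the pairing $(0,1),(3,4)$ the unitarity integral factorizes, and we get $(f_{01}-\ell_{01})(f_{34}-\ell_{34})$. This vanishes, because the constant wave function in the $t_1$ channel does not evolve. The other two pairings give
\ba
\sum_{\varrho_0,\varrho_1,\varrho_3,\varrho_4}\varrho_0\varrho_1\varrho_3\varrho_4\,R^\varrho&=&-\pi^2a^2\Big[F_3-\ell_{13}f_{04}-\ell_{04}f_{13}+\ell_{04}\ell_{13}\nonumber\\
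&&\qquad\quad-\ell_{14}f_{03}-\ell_{03}f_{14}+\ell_{03}\ell_{14}\Big]+O(a^3),
\label{octagon}
\ea
at fixed $Y_i$. By (\ref{main}),
\ba
&&f_{03}=-F[1,1,0],\qquad f_{13}=F[1,1,0]-F[0,1,0],\nonumber\\
&&f_{04}=-F[1,1,1],\qquad f_{14}=F[1,1,1]-F[0,1,1].
\ea
For either sign of $\varrho_2\varrho_5$, eq.~(\ref{octagon}) determines the remainder function in a region with a 3-reggeon cut from fifteen regions without one. It holds at every loop order, through next-to-leading logarithms.

At two loops the right hand side is $\pi^2a^2\ell_{03}\ell_{14}$. Its six-point analogue is $\pi^2a^2\ell_{02}\ell_{13}$. This agrees with the known real part $\frac12\pi^2a^2\ell_{02}\ell_{13}$ in the $3\to3$ region \cite{BLP}, which occurs twice in the corresponding sum.

\section{Summary and outlook}

We have computed the leading order production vertices between multi-reggeon eigenstates in planar $\mathcal N=4$ SYM. One formula, (\ref{C}), covers all numbers of reggeons. It gives every admissible multiple discontinuity as an explicit $(\nu,n)$ integral with specified contours. This completes the calculation of the 3-reggeon cut begun in \cite{Bartels}, replaces the loop by loop evaluation of \cite{DLZ} by a resummed expression, and extends both to all $N$.

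Two limitations should be stated. First, we work at leading logarithmic order for each discontinuity. The complete amplitude at the order $a^{N-1}$ also requires higher order corrections to the cuts with fewer reggeons. These enter (\ref{sumrule}) through the other regions, and we have not computed them. Second, we have not compared with the explicit three- and four-loop expressions of \cite{DLZ}. Their 3-reggeon term may differ from $F_3$ by 2-reggeon contributions, so a comparison should be based on (\ref{octagon}).

The factorized form of (\ref{C}) suggests that at finite coupling, too, the multi-reggeon vertices might be built from the 2-reggeon quantities of \cite{BCS,DD19}. We leave this question open.

\appendix

\section{Properties of the eigenfunctions}

The results of this appendix are those of \cite{Lip,DM,Man}. We derive the form in which we use them, since their normalization enters the vertices.

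\subsection{Symmetry and the Baxter operator}

Let $X_j$ be defined like (\ref{R}), with the weight $[t]^{-u-1}[1-t]^{u-v-1}/\Gamma[u-v]$. On the power $[y_j-y_{j+1}]^\xi$, the operators $R_j(u)$ and $X_j$ have the eigenvalues $\Gamma[\xi-u]/\Gamma[\xi]$ and $\Gamma[\xi-u]/\Gamma[\xi-v]$. This proves the first of the relations
\be
R_j(u)=R_j(v)X_j,\qquad X_jR_{j+1}(u)R_j(v)=R_{j+1}(v)R_j(u)X_{j+1}.
\label{braid}
\ee
Both sides of the second relation integrate $f(g_{11}y_j+g_{12}y_{j+1}+g_{13}y_{j+2},\,g_{22}y_{j+1}+g_{23}y_{j+2})$ over matrices $g$ with unit row sums. Let $t_1,t_2,t_3$ be the integration variables from left to right, and $\delta=g_{12}g_{23}-g_{13}g_{22}$. Then
\be
\begin{array}{c|cccc|c}
&g_{11}&g_{22}&g_{13}&\delta&\text{Jacobian}\\\hline
\text{lhs}&t_1t_3&t_2&(1-t_2)(1-t_3)&t_3(1-t_1)(1-t_2)&t_3(1-t_2)\\
\text{rhs}&t_2&t_1t_3&(1-t_1)(1-t_2)&t_1(1-t_2)(1-t_3)&t_1(1-t_2)
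\end{array}
\ee
In the variables $g_{11},g_{22},g_{13}$ both sides have the weight $[g_{11}g_{22}]^{-u-1}[g_{13}]^{v-1}[\delta]^{u-v-1}$, which proves the relation.

Operators whose indices differ by two or more commute. We can thus use (\ref{braid}) to move $X$ along the chain:
\be
R_1(u)\cdots R_m(u)\,R_1(v)\cdots R_{m-1}(v)=R_1(v)\cdots R_m(v)\,R_1(u)\cdots R_{m-1}(u)\,X_m .
\label{exch}
\ee
A projective change of $t$ in (\ref{beta}) gives
\be
X_m[y_m-x]^v=\frac{\Gamma[-u]}{\Gamma[-v]}\,[y_m-x]^u\,[y_{m+1}-x]^{v-u}.
\ee
Together with (\ref{exch}), this shows that two consecutive parameters in (\ref{Psi}) can be interchanged. Hence $\Psi_\bu$ is symmetric.

The Baxter operator is $Q_x(\alpha)=R_1(\alpha)\cdots R_m(\alpha)$ with $y_{m+1}=x$. We apply it to (\ref{Psi}), with $[y_m-x]^{u_m}$ regularized to $[y_m-x]^{u_m+\epsilon}$, and use (\ref{exch}) with $(u,v)=(\alpha,u_m)$. The operator $X_m$ gives the factor $\Gamma[u_m+\epsilon-\alpha]/\Gamma[\epsilon]$. The integral $R_m(u_m)$ then contains $[t]^{\epsilon-1}/\Gamma[\epsilon]\to\delta^2(t)$. This sets $y_m=x$ in $R_{m-1}(\alpha)$ and produces the Baxter operator of $m-1$ sites, times $\Gamma[u_m-\alpha]/\Gamma[u_m]$. By induction,
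\be
Q_x(\alpha)\Psi_\bu=\prod_j\frac{\Gamma[u_j-\alpha]}{\Gamma[u_j]}\,\Psi_\bu .
\label{Q}
\ee
At $(\alpha,\bar\alpha)=(-1,0)$ we have $R_j=(y_j-y_{j+1})\partial_j$, so (\ref{Q}) becomes (\ref{q}). The point $(0,-1)$ gives the antiholomorphic relation.

In terms of $w=ty_j+(1-t)y_{j+1}$, the kernel of $R_j(u)$ is
\be
\Gamma[1-u]\;\rho(w;y_j,y_{j+1})\Big[\frac{w-y_j}{w-y_{j+1}}\Big]^u .
\label{kernel}
\ee
Let $J$ be the inversion $y_j-x\to1/(y_{m+1-j}-x)$. The measure $\rho\,d^2w$ is invariant under it, and $\Gamma[1-u]/\Gamma[-u]=\sigma(u)$ is even. It follows from (\ref{Psi}) that $J\Psi_\bu=\Psi_{-\bu}$. Hence $\widetilde Q_x=JQ_xJ$ has the eigenvalues (\ref{Q}) with $u_j\to-u_j$. Its kernel is
\be
\Gamma[1-\alpha]^m\prod_{j=1}^m|y_j-y_{j+1}|^2\,[y_j-w_j]^{\alpha-1}[y_j-w_{j+1}]^{-\alpha-1},\qquad y_{m+1}=w_{m+1}=x .
\label{Qt}
\ee
Comparison with (\ref{kernel}) shows that $\widetilde Q_x(\alpha)$ is the transpose of $Q_x(\alpha)$ with respect to (\ref{form}). The interchange of integrations produces no contact terms as long as the wave functions vanish when neighbouring points coincide.

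\subsection{The Hamiltonian}

Call a function \emph{reducible} if it is a sum of terms each of which is independent of some $y_j$. By (\ref{R0}), $Q_x(0)$ annihilates reducible functions and leaves regular ones unchanged. A function which is both regular and reducible therefore vanishes.

On a regular function, $R_j(\epsilon)=1+\epsilon\,(h_j-2\psi(1))+O(\epsilon^2)$, with
\be
h_j\Psi=\int_{|w-y_j|>\lambda}\!\!d^2w\,\rho(w;y_j,y_{j+1})\,\Psi\big|_{y_j\to w}-\ln\frac{|y_j-y_{j+1}|^2}{\lambda^2}\,\Psi .
\ee
Each further factor $R_l(0)$ changes the result by a reducible function. Up to such functions, $Q_x'(0)$ therefore acts as $\sum_j(h_j-2\psi(1))$. For $\widetilde Q_x'(0)$ we get the same expression with $\rho(w;y_{j-1},y_j)$ under the integral. The third term in (\ref{H}) is reducible. So are the divergences at $w\to x$ and $w\to\infty$ which the separate terms develop when $\re u_j$ changes sign. Thus
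\be
H\Psi_\bu-\Big(\tfrac12Q_x'(0)+\tfrac12\widetilde Q_x'(0)+2m\psi(1)\Big)\Psi_\bu
\ee
is reducible. For $\re u_j>0$ it is also regular, so it vanishes. Equation (\ref{Q}) now gives (\ref{HE}) in the equivalent form
\be
E(u)=\tfrac12\big(\psi(u)+\psi(1-\bar u)+\psi(-u)+\psi(1+\bar u)\big)-2\psi(1).
\ee

\subsection{Completeness}

For the spins $(s,\bar s)=(0,1)$, let $\Phi_\bu$ be generated recursively by the kernels
\be
[y_m-x]^{u_m-s}\prod_{j<m}[y_j-y_{j+1}]^{1-2s}\,[w_j-y_j]^{s+u_m-1}\,[w_j-y_{j+1}]^{s-u_m-1}.
\label{DMkernel}
\ee
For $\re u_j=0$ these functions form a complete orthogonal system in $L^2(\mathbb C^m)$. With our normalization of $d^2y$, the measure is $\frac1{m!}\prod_{j<k}\sigma(u_j-u_k)\prod_j\mathcal Du_j$ \cite{DM,DMV,Man}.

To compare with (\ref{Psi}) we write
\be
\rho(w;b,c)\Big[\frac{w-b}{w-c}\Big]^u=\frac1{\bar u}\,\partial_{\bar w}\Big\{\frac{b-c}{(w-b)(w-c)}\Big[\frac{w-b}{w-c}\Big]^u\Big\}.
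\ee
We integrate by parts in all $\bar w_j$ and use the antiholomorphic form of (\ref{q}) for $m-1$ sites. This reproduces (\ref{DMkernel}), with the factor $u_m^{m-1}\prod_{j<m}\bar u_j$. By induction,
\be
\frac{\Psi_\bu}{\prod_j(\bar y_j-\bar y_{j+1})}=\prod_{j<k}\bar u_ju_k\;\Phi_\bu .
\ee
For $\re u_j=0$ we have $\Psi_\bu^*=\Psi_{-\bu}$ and $|\bar u_ju_k|^2=\sigma(u_j)\sigma(u_k)$, and (\ref{compl}) follows.

\section{The overlap integrals}

Denote the left hand side of (\ref{overlap}) by $I_{m',m}$. The result for $m'=m$ is equivalent to the matrix element of the shift operator in \cite{DMV}. The recursion gives both cases at once.

In $I_{m,m}$ we insert (\ref{Psi}) for $\Psi^{x'}_{-\bv}$, and call the outer integration variables $w_j$. The integral over them is
\be
\sigma(v_m)^{m-1}\int\prod_{j=1}^md^2w_j\;[w_m-x']^{-v_m-1}\prod_{j<m}[y_j-w_j]^{-v_m-1}[y_j-w_{j+1}]^{v_m-1}\;\Psi^x_\bu(w).
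\ee
By (\ref{Qt}) this is $\widetilde Q_x(-v_m)\Psi^x_\bu$ at $y_m=x'$, multiplied by the measure (\ref{form}) of $m-1$ sites and by $[x-x']^{-v_m}/(\sigma(v_m)\Gamma[v_m]^m)$. Inserting the eigenvalue we find
\be
I_{m,m}=\frac{[x-x']^{-v_m}}{\sigma(v_m)}\prod_{j=1}^mP(v_m,u_j)\;I_{m-1,m}.
\ee

In $I_{m-1,m}$ we use (\ref{Psi}) in the form
\be
\Psi^x_\bu\big|_{y_m=x'}=\frac{[x'-x]^{u_m}}{\Gamma[-u_m]^{m-1}}\,Q_{x'}(u_m)\,\Psi^x_{u_1\dots u_{m-1}},
\ee
and transpose $Q_{x'}$ onto its eigenfunction $\Psi^{x'}_{-\bv}$. This gives
\be
I_{m-1,m}=[x'-x]^{u_m}\prod_{k=1}^{m-1}P(v_k,u_m)\;I_{m-1,m-1}.
\ee
With $I_{0,0}=1$ the two relations yield (\ref{overlap}). The same transposition at $(\alpha,\bar\alpha)=(-1,0)$ gives the replacement $\hat q_{x'}\to\prod_kv_k$ used in section 5.

\section{A three-loop check}

We take $Y_2=Y_4=0$ and $z_2,z_4\to0$, and keep the terms proportional to $z_2z_4$ up to logarithms. Put $z=z_3$, $\ell=\ln|1-z|^2$ and $\Lambda=\ln|z_2z|^2$, and let $\mathsf D$ be the Bloch--Wigner dilogarithm. We show in two ways that
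\be
F_3\simeq z_2z\,z_4\Big\{-\ell+Y_3\Big[\frac12(\Lambda+1)\,\ell-\frac14\ell\,(\ell-\ln|z|^2)-i\mathsf D(z)\Big]+O(Y_3^2)\Big\}.
\label{check}
\ee

\subsection{From the conformal representation}

We close the contours in (\ref{F3}) to the right. The pole at $(w,\bar w)=(1,0)$ gives $z_4v_1v_2$. The poles at $u=v_1$ and $u=v_2$ contribute equally, and
\be
F_3\simeq z_4\int\mathcal Dv_1\mathcal Dv_2\,[-z_2z]^{v_1}[z]^{v_2}\,\frac{v_1v_2\,\Gamma[1+v_2-v_1]\;e^{-Y_3(E(v_1)+E(v_2))}}{\sigma(v_1)^2\sigma(v_2)^2\,\Gamma[v_2]\,\Gamma[-v_1]} .
\ee
Near $(v_1,\bar v_1)=(1+\delta,\delta)$ we have $E(v_1)=\frac1{2\delta}+\frac12+O(\delta)$. With $v=v_2$, the integrand without the exponential is
\be
-\frac{z_2z}{\delta}\,\frac{[z]^v}{\sigma(v)}\Big\{1+\delta\Big(\Lambda-E(v)+\frac1{2v}-\frac1{2\bar v}\Big)+O(\delta^2)\Big\}.
\ee
Taking the residue we obtain
\be
F_3\simeq z_2z\,z_4\int\mathcal Dv\,\frac{[z]^v}{\sigma(v)}\Big\{1-\frac{Y_3}2\Big(\Lambda+1+E(v)+\frac1{2v}-\frac1{2\bar v}\Big)\Big\}.
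\ee
The integrals of $[z]^v/\sigma(v)$ times $1$, $E(v)$ and $1/v-1/\bar v$ are $-\ell$, $\frac12\ell(\ell-\ln|z|^2)$ and $4i\mathsf D(z)$, respectively. This gives (\ref{check}).

\subsection{From the reggeon diagrams}

Choose $x_1=X\to\infty$, $x_2=1$, $x_3=0$ and $x_4=z$, so that $z_2zz_4=(x_5-x_4)/X$. By (\ref{VUDphi}) the state entering the $t_3$ channel is
\be
\phi=\frac1{y_1-X}\Big(\frac1{y_2-1}-\frac1{y_2-X}\Big).
\ee
The term of the last vertex which is linear in $x_5-x_4$ sets $y_1=z$. Hence
\be
F_3\simeq-(x_5-x_4)\int d^2y\,\Big(\frac1{\bar y-\bar z}-\frac1{\bar y}\Big)\big(e^{Y_3H}\phi\big)(z,y).
\ee
At order $Y_3^0$ this is $-z_2zz_4\,\ell$. For the next order, each integral in (\ref{Hphi}) applied to a pole $1/(w-b)$ gives
\be
\frac1{y_j-b}\ln\frac{|y_j-c|^2}{\lambda^2}+\Big(\frac1{y_j-b}-\frac1{y_j-c}\Big)\ln\frac{|y_j-b|^2}{|b-c|^2}.
\ee
Collecting the terms proportional to $1/X$, we find $(H\phi)(z,y)=-\partial_yG/(2X)$, with
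\be
\partial_yG=\frac{\ln|X/y|^2-1}{y-1}+\Big(\frac1{y-1}-\frac1{y-z}\Big)\ln\frac{|y-1|^2}{|1-z|^2}+\Big(\frac1{y-1}-\frac1y\Big)\ln|y-1|^2 .
\ee
With $\xi=(y-z)/(1-z)$, a single-valued primitive is
\be
G=\big(\ln|X/y|^2-1-\ell+\ln|y-1|^2\big)\ln|y-1|^2+2i\mathsf D(\xi)-\frac12\ln|\xi|^2\ln|1-\xi|^2 .
\ee
After integration by parts the coefficient of $Y_3$ is $\frac12z_2zz_4\,(G(0)-G(z))$. Since $\mathsf D(z/(z-1))=-\mathsf D(z)$, this is again (\ref{check}). This second calculation uses no eigenfunctions, so it tests the vertices, the measure, the contours and the eigenvalue together.

\end{document}
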